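# A short proof of the Arzhantseva–Biswas theorem on logarithmic girth expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantseva and Biswas showed that certain powers of two explicit unipotent matrices generate a free subgroup of $SL_n(\mathbb Z)$, generate $SL_n(\mathbb F_p)$, and give expanders of logarithmic girth and diameter. We give a short proof. Freeness follows from a factorization into Pascal matrices. Generation follows from a commutator calculation and a count of polynomials, without strong approximation. The proof also lowers the freeness threshold from $3(n-1)$ to $n$ and gives an explicit bound on the exceptional primes.

## 1. Introduction

Fix $n\ge2$. Write $e_i$ for the standard column vectors and $E_{ij}$ for the matrix units. Put
$$N=\sum_{i<n}E_{i,i+1},\qquad M=N^{\mathsf T},\qquad A=I+aN,\qquad B=I+bM .$$
We use the same letters for reductions modulo a prime $p$. When $A^l,B^l$ generate $SL_n(\mathbb F_p)$, let $\Gamma_p$ be the corresponding Cayley graph.

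### The theorem of Arzhantseva and Biswas

The Main Theorem of [AB] states the following for integers $a,b\ge2$.

**I.** The group $\langle A^l,B^l\rangle$ is free if $n=2$ and $l=1$, if $n=3$ and $l\ge4$, and if $n\ge4$ and $l\ge3(n-1)$.

**II.** The matrices $A^l,B^l$ generate $SL_n(\mathbb F_p)$ in each of these cases.

- $n=2$, $l=1$ and $p\nmid ab$.
- $n=3$, $a\equiv1$ and $b\equiv-1\pmod 3$, $l=4^k$ with $k\ge1$, and either $p=3$ or $p>K$.
- $n\ge4$, $q$ is a prime with $n\equiv a\equiv b\equiv1\pmod q$, and either $p=q$ or $p>L$. Here $l=1$, or $l=q^{k+1}+1$ with $k\ge\lfloor\log_q n\rfloor$.

**III.** Take the parameters of II, except that for $n\ge4$ the exponent is $l=q^{k+1}+1$ if $q$ is odd and $l=2^{k+2}+1$ if $q=2$, again with $k\ge\lfloor\log_q n\rfloor$. Then $\Gamma_p$ has girth at least $c_n\log p$ and diameter $O(\log p)$, and the $\Gamma_p$ form an expander family. The constants $K,L,c_n$ and the implied constant are effective.

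### Previous work

For $n=2$, freeness goes back to Sanov [Sa] and the girth bound to Margulis [Ma]. For general $a,b$ in that dimension, the diameter bound is due to Helfgott [He] and expansion to Bourgain and Gamburd [BG].

For general $n$, the only proof I know is that of [AB]. It obtains freeness from inductive estimates on the entries of matrix products, with a separate calculation for $n=3$. It obtains generation at one small prime from matrix computations, Lucas' theorem and a theorem of Gow and Tamburini [GT]. It passes to large primes by Lubotzky's criterion [Lu], which rests on strong approximation [MVW]. Effective forms of Nori's theory [No, Br, SV] then make $K$ and $L$ computable.

Later, Detinko and de Graaf [DG] constructed free Zariski dense pairs from generators of Lie algebras. Benjamini, Frączyk and Kun [BFK] obtained a bounded diameter-by-girth ratio in spanning subgraphs of expanders. Le Coz et al. [LC] used the graphs $\Gamma_p$ for hashing, and noted that no explicit bound on the exceptional primes had been given.

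### What is new

**Theorem.** *Let $n\ge2$ and $a,b,l\ge1$ be integers.*

1. *If $l\ge n$, or if $n=2$ and $a,b\ge2$, then $A^l,B^l$ freely generate a free subgroup of $SL_n(\mathbb Z)$.*
2. *Let $p\nmid abl$ be prime. Then $A^l,B^l$ generate $SL_n(\mathbb F_p)$ in each of these cases:*
   - *(i) $n=2$;*
   - *(ii) $n=p=3$, $a\equiv1$ and $b\equiv-1\pmod3$;*
   - *(iii) $n\ge4$ and $n\equiv a\equiv b\equiv1\pmod p$;*
   - *(iv) $p>n^{4n^2}$.*
3. *Assume the hypothesis of (1), and let $p$ range over the primes in (2). Then the $\Gamma_p$ form an expander family, and*
$$\operatorname{girth}\Gamma_p\ge\frac{\log p}{nl\log\max(a,b,2)},\qquad \operatorname{diam}\Gamma_p=O(\log p).$$
*The implied constant is effectively computable from $n,a,b,l$.*

This contains all of I–III.

- Part I follows from (1).
- Part II follows from (2), with $K=\max(a,b,3^{36})$ and $L=\max(a,b,l,n^{4n^2})$. Indeed, $4^k$ has no odd prime factor, and $l\equiv1\pmod q$ when $n\ge4$.
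- Part III follows from (3), because for $n\ge3$ every exponent in III exceeds $n$.

The improvement in (1) is needed for III as stated. For example, III allows $n=7$, $q=3$, $l=10$, whereas the girth proof in [AB] requires $l\ge3(n-1)=18$. Our proof covers these exponents too.

The proofs of (1), (2) and the girth bound are self-contained and use only elementary algebra. They need no growth estimates for freeness, and none of the theorems of Lucas, Gow–Tamburini, Lubotzky, Matthews–Vaserstein–Weisfeiler or Nori. For the diameter and for expansion we quote two general theorems, stated in Section 4. The paper [AB] quotes both for the same purposes, and I do not claim to simplify them.

## 2. Freeness

We show that a cyclically reduced word is conjugate, up to sign, to a product of matrices with nonnegative entries. The model is the classical positivity proof that $PSL_2(\mathbb Z)$ is a free product.

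Identify $\mathbb R^n$ with $\mathbb R[z]/(z^n)$ by $e_i=z^{i-1}$, so that $M$ is multiplication by $z$. For $f$ of degree less than $n$, put
$$Df=f(-z),\qquad Jf=z^{n-1}f(1/z),$$
$$Sf=(1+z)^{n-1}f\Big(\frac z{1+z}\Big),\qquad Tf=\frac1{1-z}\,f\Big(\frac z{1-z}\Big).$$
With indices running from $0$ to $n-1$, the matrices $S$ and $T$ are lower triangular, with entries $\binom{n-1-j}{i-j}$ and $\binom ij$ respectively. They are two classical forms of Pascal's triangle. In particular, $J,S,T$ are *nonnegative*, meaning that all their entries are nonnegative. Substitution gives
$$S^{-1}=DSD,\qquad T^{-1}=DTD,\qquad DJD=\pm J .$$
So each of $S^{-1}$ and $T^{-1}$ has entries of both signs. We also have
$$SDJS=JSJ,\qquad TJDT=\pm JTJ. \tag{2.1}$$
Both sides of the first identity send $f$ to $f(1+z)$, so both equal $T^{\mathsf T}$. The anti-automorphism $X\mapsto JX^{\mathsf T}J$ therefore exchanges $S$ and $T$. It fixes $J$ and sends $D$ to $\pm D$, so it turns the first identity into the second.

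**Lemma 1.** *For real $c\ge1$ and an integer $m\ge n$, there are nonnegative matrices $C,C'$ with*
$$(I+cM)^m=S\,C\,T,\qquad (I+cM)^{-m}=(DT)\,C'\,(SD).$$

*Proof.* Let $C$ and $C'=DC^{-1}D$ be multiplication by the power series
$$\frac{(1+(c-1)z)^m}{(1-z)^{m-n}}\qquad\text{and}\qquad\frac{(1+z)^{m-n}}{(1-(c-1)z)^m}.$$
Both series have nonnegative coefficients. Replacing $z$ by $z/(1+z)$ turns $1-z$ into $1/(1+z)$, and turns $1+(c-1)z$ into $(1+cz)/(1+z)$. Hence
$$SCTf=(1+z)^{n-1}\cdot\frac{(1+cz)^m}{(1+z)^{n}}\cdot(1+z)f=(1+cz)^mf .$$
Taking inverses gives the second formula. ∎

**Proof of Theorem (1).** We prove freeness for $l\ge n$ and all *real* $a,b\ge1$. This also covers the case $n=2$, $a,b\ge2$, since then $A=(I+\frac a2N)^2$ and $B=(I+\frac b2M)^2$.

The matrices $A$ and $B$ have infinite order. So if $A^l,B^l$ satisfy a nontrivial relation, then after conjugating it we have
$$A^{m_1}B^{m_2}\cdots A^{m_{2r-1}}B^{m_{2r}}=I,\qquad r\ge1,\quad |m_i|\ge n .$$
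Since $A=J(I+aM)J$, Lemma 1 writes the left side as $\prod_{i=1}^{2r}JL_iC_iR_i$. Here $C_i$ is nonnegative, $L_i\in\{S,DT\}$ and $R_i\in\{T,SD\}$. Conjugating by $R_0:=R_{2r}$ gives
$$\prod_{i=1}^{2r}(R_{i-1}JL_i)\,C_i=I.$$
By (2.1), the four possible values of the bracket are
$$TJS,\qquad TJDT=\pm JTJ,\qquad SDJS=JSJ,\qquad SDJDT=\pm SJT .$$
Thus $\pm I$ is a product of nonnegative matrices, at least one of which is $S$ or $T$. Cyclically moving that factor to the front shows that $S^{-1}$ or $T^{-1}$ is nonnegative up to sign. This is a contradiction. ∎

## 3. Generation

Let $p\nmid abl$, and put $G=SL_n(\mathbb F_p)$ and $H=\langle A^l,B^l\rangle\le G$. The unipotent matrices $A,B$ have $p$-power order, so $H=\langle A,B\rangle$.

A *transvection with centre* $v\neq0$ is a matrix $I+v\varphi$, where $\varphi$ is a nonzero row vector with $\varphi v=0$. Its conjugate by $h$ has centre $hv$. By Gaussian elimination, the elementary matrices with respect to any basis generate $G$.

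### One transvection suffices

**Lemma 2.** *If a subgroup $F\le G$ contains $A$, $B$ and a transvection with centre $e_1$, then $F=G$.*

*Proof.* Let $\Phi$ be the set of rows $\varphi$ with $\varphi e_1=0$ and $I+e_1\varphi\in F$. It is closed under addition, so it is a nonzero $\mathbb F_p$-subspace. Since $Ae_1=e_1$, conjugation by $A$ gives $\Phi A=\Phi$, and hence $\Phi N\subseteq\Phi$. For $0\ne\varphi\in\Phi$, the last nonzero term of $\varphi,\varphi N,\varphi N^2,\dots$ is a multiple of $e_n^{\mathsf T}$. Thus $e_n^{\mathsf T}\in\Phi$.

Suppose that $\varphi\in\Phi$ and $\varphi Be_1=0$. Put $X=e_1e_n^{\mathsf T}$ and $Y=B^{-1}e_1\varphi B$. Then $I+X$ and $I+Y$ lie in $F$, and $X^2=Y^2=YX=0$. So $F$ contains the commutator
$$(I+X)(I+Y)(I-X)(I-Y)=I+XY=I+(-b)^{n-1}e_1\varphi B ,$$
and therefore $\varphi B\in\Phi$.

By induction, $e_n^{\mathsf T}B^j\in\Phi$ for $0\le j\le n-2$. These rows span the annihilator of $e_1$. Hence $F$ contains all transvections with centre $e_1$, and so all those with centre $B^je_1$. The vectors $e_1,Be_1,\dots,B^{n-1}e_1$ form a basis, and $F$ contains the elementary matrices for that basis. ∎

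### Small primes

By Lemma 2, it suffices to find in $H$ a transvection whose centre is a multiple of a vector in the orbit $He_1$.

**Case (i).** The matrix $A$ is such a transvection.

**Case (ii).** Over $\mathbb F_3$,
$$AB^{-1}=\begin{pmatrix}2&1&0\\2&2&1\\1&1&1\end{pmatrix},\qquad (AB^{-1})^2=I+v\,(2,1,1),\qquad v=\begin{pmatrix}1\\0\\1\end{pmatrix}=A^{-1}B^{-1}e_1 .$$

**Case (iii).** We use the fact that $AB-BA=E_{11}-E_{nn}$ has rank two. This fact is also used, for another purpose, in [Ya].

Conjugating by $\operatorname{diag}(1,-1,1,\dots)$, we may assume $A=I-N$ and $B=I-M$. Let $u=e_1+\dots+e_n$. Then $Au=e_n$, $Bu=e_1$, and $Be_j=-Ae_{j+1}$ for $j<n$. So $P=-A^{-1}B$, whose square lies in $H$, acts as the cycle
$$-u\mapsto e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto-u .$$
The group $H$ contains
$$g=A^{-1}BAB^{-1}=I-E_{11}+uu^{\mathsf T},\qquad h=A^{-1}B^{-1}AB=I+A^{-1}B^{-1}(E_{11}-E_{nn}).$$
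The image of $g-I$ lies in the plane $W=\langle u,e_1\rangle$. Since $n\ge4$, the matrix $h$ fixes $e_2$ and $e_3$. Also $he_n=e_n-u$. Hence $k=P^{-2}hP^2\in H$ fixes $W$ pointwise, and $ke_{n-2}=e_{n-2}+e_{n-1}$.

Put $\theta=(g-I)(k-I)$. It kills $W$ and has image in $W$, so $\theta^2=0$ and $\theta g=\theta$. It is nonzero because $\theta e_{n-2}=u$. Now
$$k^{-1}gk=I+(g-I)k=g+\theta=(I+\theta)g .$$
So $H$ contains $I+\theta$. It therefore also contains
$$g(I+\theta)g^{-1}(I-\theta)=I+(g-I)\theta .$$

As $n\equiv1\pmod p$, the map $g-I$ sends both $e_1$ and $u$ to $v=u-e_1$. Its restriction to $W$ thus has kernel and image $\langle v\rangle$. If $(g-I)\theta\ne0$, then $I+(g-I)\theta$ is a transvection with centre $v$. Otherwise $I+\theta$ is one. Finally, $v=B^{-1}e_2=-B^{-1}A^{-1}Be_1$. ∎

### Large primes

**Case (iv).** We find a polynomial curve that lies in $H$ for all nonzero parameter values and passes through a transvection at $0$. We then count polynomials, as in Dvir's proof of the finite field Kakeya conjecture [Dv].

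*Step 1: the curve.* Since $p>n$, the expressions
$$A(x)=\sum_{j<n}\binom xj a^jN^j,\qquad B(y)=\sum_{j<n}\binom yj b^jM^j$$
are matrix polynomials over $\mathbb F_p$. Their values on $\mathbb F_p$ are powers of $A$ and $B$, and $A(-x)=A(x)^{-1}$.

Write $B(y)=I+yR(y)$. Then $\deg R\le n-2$, and the $(n,1)$ entry of $R(0)$ is $\pm b^{n-1}/(n-1)\ne0$. The matrices $A_\pm(s)=s^{n-1}A(\pm1/s)$ are polynomials in $s$ of degree at most $n-1$, with
$$A_\pm(0)=\frac{(\pm a)^{n-1}}{(n-1)!}E_{1n}.$$
Define
$$\gamma(s)=I+A_+(s)\,R(s^{2n-2})\,A_-(s).$$
This polynomial has degree at most $2(n-1)^2$. For $s\in\mathbb F_p^\times$,
$$\gamma(s)=A(1/s)\,B(s^{2n-2})\,A(-1/s)\in H .$$
Since $E_{1n}R(0)E_{1n}=R(0)_{n1}E_{1n}\neq0$, the matrix $\gamma(0)$ is a transvection with centre $e_1$.

*Step 2: a polynomial of low degree that vanishes on $H$ vanishes on $G$.* Put $m=\lfloor p/(2n^2)\rfloor$. Let $\mathcal I$ be the space of polynomials over $\mathbb F_p$ in the entries of $X=(x_{ij})$ that have degree at most $m$ and vanish on $H$. Let
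$$F=\{g\in G:\ f(Xg)\in\mathcal I\text{ for all }f(X)\in\mathcal I\}.$$
This set contains $H$ and is closed under products, so it is a subgroup of the finite group $G$.

For $f\in\mathcal I$ and $h\in H$, the polynomial $f(h\gamma(s))$ has degree at most $2(n-1)^2m<p-1$. It vanishes at the $p-1$ points of $\mathbb F_p^\times$, so it is zero. In particular $f(h\gamma(0))=0$, which shows that $\gamma(0)\in F$.

By Lemma 2, $F=G$. Setting $X=I$ shows that every $f\in\mathcal I$ vanishes on $G$.

*Step 3: counting.* Let $f\ne0$ be a polynomial of degree at most $m$ in the $d=n^2-1$ entries other than $x_{nn}$. Let $\Delta$ be the cofactor of $x_{nn}$. The nonzero polynomial $f\Delta$ has degree at most $m+1<p$ in each variable, so it is nonzero at some point of $\mathbb F_p^d$. At that point we can choose $x_{nn}$ to make the determinant $1$. Thus $f$ does not vanish on $G$, and by Step 2 it does not vanish on $H$.

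The monomials of degree at most $m$ in these $d$ variables are therefore linearly independent as functions on $H$. The AM–GM inequality gives $d!\le(n^2/2)^d$, so
$$|H|\ge\binom{m+d}{d}\ge\frac{(m+1)^d}{d!}>\Big(\frac p{n^4}\Big)^d .$$
As $|G|<p^d$, we get $[G:H]<n^{4d}<p$. Every elementary matrix has order $p$, so it acts trivially on the set $G/H$ and hence lies in $H$. Thus $H=G$. ∎

The last passage, from bounded index to equality, is also the final step in the arguments of Nori and Gabber; see [Br, §2].

## 4. Girth, diameter and expansion

The deduction of Theorem (3) from (1) and (2) is standard. It uses the following two results.

**Product theorem** (Pyber–Szabó [PS]; see also Breuillard–Green–Tao [BGT]). *There are effectively computable $\kappa,\varepsilon>0$, depending only on $n$, with the following property. If $p\ge5$ and $X$ generates $PSL_n(\mathbb F_p)$, then $X^3=PSL_n(\mathbb F_p)$ or $|X^3|\ge\kappa|X|^{1+\varepsilon}$.*

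This is a special case of Theorem 4 in the arXiv version of [PS]. Computability is stated there after Theorem 6.

**Expansion theorem** (Bourgain–Varjú [BV, Theorem 1]). *Let a finite symmetric set $\Sigma\subset SL_n(\mathbb Z)$ generate a Zariski dense subgroup $\Lambda$ of $SL_n$. Then the Cayley graphs of $\Lambda\bmod q$ with respect to $\Sigma\bmod q$ form an expander family as $q$ runs through the positive integers.*

**Girth** (Margulis' argument [Ma]). Let $\mu=\max(a,b,2)$, and let $\|\cdot\|$ be the maximum absolute row sum, a submultiplicative norm. The matrices $A^{\pm1},B^{\pm1}$ have norm at most $1+\mu+\dots+\mu^{n-1}<\mu^n$.

Let $w$ be a nonempty reduced word of length $r$ in $A^{\pm l},B^{\pm l}$ that is trivial modulo $p$. By (1), $w-I$ is a nonzero integer matrix divisible by $p$. Hence
$$p\le\|w-I\|\le\|w\|+1\le\mu^{nlr}.$$
So $r\ge c\log p$, where $c=1/(nl\log\mu)$.

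**Diameter.** The bound $\operatorname{diam}\Gamma_p\le|G|$ handles all $p$ below any effective threshold. We may therefore assume that $p$ is large.

Let $r=\lfloor\frac c3\log p\rfloor$, and let $X$ be the image in $PSL_n(\mathbb F_p)$ of the ball of radius $r$ about $I$. By the girth bound, $|X|\ge3^r/n\ge p^{c/3}$. By the product theorem, each tripling of $X$ either gives the whole group or raises the size at least to the power $1+\varepsilon/2$. Choose $k$ with $\frac c3(1+\varepsilon/2)^k\ge n^2$. Then $X^{3^k}=PSL_n(\mathbb F_p)$.

Every ball of radius $\rho=3^kr$ in $\Gamma_p$ thus has at least $|G|/n$ vertices. A geodesic of length $n(2\rho+1)$ would contain the centres of $n+1$ disjoint such balls, which is impossible. So
$$\operatorname{diam}\Gamma_p<n(2\rho+1)=O(\log p),$$
with an effective constant.

**Expansion.** Let $f$ be an integer polynomial vanishing on $\Lambda=\langle A^l,B^l\rangle\le SL_n(\mathbb Z)$, and let $g\in SL_n(\mathbb Z)$. By (2)(iv), every sufficiently large prime divides $f(g)$, so $f(g)=0$. Thus $\Lambda$ has the same Zariski closure as $SL_n(\mathbb Z)$, namely $SL_n$. The expansion theorem applies, and the Theorem is proved. ∎
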